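\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,parskip,amsmath,amssymb,amsthm,enumerate,esint,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\tM}{\tilde{\mathcal M}}
\newcommand{\tR}{\tilde{\mathcal R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\cof}{cof}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{A short proof of the scaling law for the elastic energy of small balls in a curved target}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

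An elastic body whose metric is incompatible with that of the surrounding space is stressed even
when no force acts on it. Formal expansions of Aharoni et al.\ \cite{AKMMS} predict that the energy
stored in a small body is governed by the mismatch of curvature. Maor and Shachar \cite{MS} proved
this for a flat ambient space.

To state their result, let $(\M,g)$ and $(\tM,\tilde g)$ be smooth oriented Riemannian
$n$-manifolds without boundary, with curvature tensors $\mathcal R$ and $\tR$. Fix $p\in\M$. The
energy of a map $u\in W^{1,2}(B_h(p);\tM)$ is
\begin{equation}
E_h(u)=\fint_{B_h(p)}\dist^2(du,SO(g,\tilde g))\,d\Vol_g ,
\end{equation}
where the integrand at $p'$ is the squared Frobenius distance from $du(p')$ to the set
$SO(T_{p'}\M,T_{u(p')}\tM)$ of orientation preserving linear isometries. We identify $T_p\M$ with
$\R^n$ by a positively oriented orthonormal basis and write $B$ for the unit ball. For a trilinear
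map $\mathcal A:(\R^n)^3\to\R^n$ put
\begin{equation}\label{eq:I}
\mathcal I_{\mathcal A}=\min_{f\in W^{1,2}(B;\R^n)}
\fint_B\Big|\sym Df(x)-\frac16\mathcal A(x,\cdot,x)\Big|^2dx .
\end{equation}

\begin{theorem}[\cite{MS}, Thm.~1.1]\label{th:flat}
If $\tM=\R^n$, then $h^{-4}\inf E_h\to\mathcal I_{\mathcal R(p)}$ as $h\to0$.
\end{theorem}

Maor and Shachar asked what happens when the target is curved, and Kr\"omer and M\"uller \cite{KM}
gave the answer. For $Q\in SO(T_p\M,T_q\tM)$ let
$\tR^Q(X,Y,Z)=Q^{-1}\tR(q)(QX,QY,QZ)$.

\begin{theorem}[\cite{KM}, Thm.~1.2]\label{th:main}
If $\tM$ is compact, then
\begin{equation}\label{eq:main}
\lim_{h\to0}\frac1{h^4}\inf_{u\in W^{1,2}(B_h(p);\tM)}E_h(u)
=\min_{q\in\tM}\ \min_{Q\in SO(T_p\M,T_q\tM)}\mathcal I_{\mathcal R(p)-\tR^Q}.
\end{equation}
\end{theorem}

We give a short direct proof of Theorem~\ref{th:main}. It also shows that the limit is reached with
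an error $O(h)$. The same proof covers noncompact targets with uniformly regular normal
coordinates, and hence Theorem~\ref{th:flat}; see Corollary~\ref{co:noncompact}.

The upper bound comes from the ansatz $x+h^2f(x)$ in rescaled normal coordinates, as in
\cite{MS,KM}. The obstacle to the lower bound is that a map of small energy can be discontinuous
and can leave every chart. In \cite{KM} the map is replaced, following \cite{KMS}, by a Lipschitz
truncation, which is projected back to $\tM$ and recentred. These approximations are used to define
a notion of convergence, the limit is shown to be independent of the choices made, and
\eqref{eq:main} is deduced from a compactness and $\Gamma$-convergence theorem
\cite[Thm.~4.1]{KM}. Later work on curved targets also rests on truncation
\cite{KuM,KMrods,CDM}. We neither use nor reprove the $\Gamma$-convergence theorem. Two
observations take the place of this construction.

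\begin{enumerate}[(i)]
\item \emph{One can cut off the chart and leave the map alone.} A deformation stretches lengths by
at most one plus the strain. Averaging over segments shows that a map of energy $O(h^4)$ takes
values in one ball of radius $8h$, except on a volume fraction $O(h^4)$. This fraction is so small
that the rigidity estimate of Friesecke, James and M\"uller \cite{FJM} can be applied directly to
the composition of the map with a cut-off normal chart.
\item \emph{One test function gives the sharp constant.} The residual stress of the linear problem
\eqref{eq:I} is a quadratic polynomial. Testing the strain against it removes both the unknown
displacement and the unknown centre of the image. Since the test function is bounded, errors need
only be small in $L^1$. No sequences or weak limits occur.
\end{enumerate}

The averaging in (i) is the Euclidean case of the segment inequality of Cheeger and Colding
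\cite{CC}. The closest argument we know is that of Ba\c{s}tu\u{g} \cite{B1} for immersions of
codimension one (see \cite{B2} for complete targets). He selects a base point by the inequalities
of Poincar\'e and Chebyshev, projects to a tangent plane and applies \cite{FJM}. The duality in
(ii) is the classical principle of complementary energy. That cubic corrections of the exponential
map lower the energy was noticed in \cite{MS}.

Section~\ref{se:prelim} expresses the energy in normal coordinates. Sections~\ref{se:chart}
and~\ref{se:bounds} carry out (i) and (ii), and Section~\ref{se:energy} concludes. Beyond textbook
facts we use only the Euclidean rigidity estimate on a ball, which \cite{MS} and \cite{KM} also
quote. A reader who accepts that estimate can stop after Section~\ref{se:energy}. For other readers
the appendix proves it in about a page.

\section{Preliminaries}\label{se:prelim}

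We write $\mu$ for Lebesgue measure on $B$, normalized by $\mu(B)=1$, and $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\mu)$. Matrices carry the
Frobenius norm. A \emph{frame} is an element $Q$ of $SO(T_p\M,T_q\tM)$ for some $q\in\tM$. Until
Corollary~\ref{co:noncompact} the target is compact. Throughout $0<h<h_0$. The small number $h_0$
and the constants in $C$ and $O(\cdot)$ depend only on the two manifolds and on $p$.

As in \cite{KM}, we regard $\tM$ as isometrically embedded in some $\R^s$, and Sobolev maps into
$\tM$ are Sobolev maps into $\R^s$ with values in $\tM$ almost everywhere. A smooth compactly
supported function on $\tM$ extends to such a function on $\R^s$. It can therefore be composed with
Sobolev maps, and the chain rule holds.

For a frame $Q$ at $q$ consider the rescaled normal coordinates
\[
\varphi(x)=\exp_p(hx)\quad(|x|\le1),\qquad \psi_Q(y)=\exp_q(hQy)\quad(|y|\le10).
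\]
They are orientation preserving diffeomorphisms onto geodesic balls. Let $a$ and $b_Q$ be the
positive square roots of the matrices of $h^{-2}\varphi^*g$ and $h^{-2}\psi_Q^*\tilde g$. We use the
convention $\mathcal R(X,Y,Z)=\nabla_X\nabla_YZ-\nabla_Y\nabla_XZ-\nabla_{[X,Y]}Z$. The Taylor
expansion of a metric in normal coordinates then gives
\begin{equation}\label{eq:metric}
a(x)=\Id+h^2P(x)+O(h^3),\qquad b_Q(y)=\Id+h^2\tilde P_Q(y)+O(h^3),
\end{equation}
where $P(x)=\frac16\mathcal R(p)(x,\cdot,x)$ and $\tilde P_Q(y)=\frac16\tR^Q(y,\cdot,y)$. These are
homogeneous quadratic polynomials with values in the symmetric matrices, and their coefficients are
bounded uniformly in $Q$.

The \emph{strain} of $u$ is the function $e_u=\dist(du,SO(g,\tilde g))\circ\varphi$ on $B$. Since
$\det a=1+O(h^2)$,
\begin{equation}\label{eq:energy}
E_h(u)=(1+O(h^2))\,\|e_u\|^2 .
\end{equation}
If $u\circ\varphi=\psi_Q\circ v$, then $b_Q(v)\,Dv\,a^{-1}$ is the matrix of $du$ in positively
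oriented orthonormal bases, so that
\begin{equation}\label{eq:coord}
e_u=\dist\big(b_Q(v)\,Dv\,a^{-1},SO(n)\big).
\end{equation}

To linearize this expression we use that, for every matrix $H$,
\begin{equation}\label{eq:taylor}
\dist(\Id+H,SO(n))=|\sym H|+O(|H|^2).
\end{equation}
For $|H|\le1$ this holds because the skew matrices form the tangent space of $SO(n)$ at $\Id$. For
$|H|\ge1$ both $\dist(\Id+H,SO(n))$ and $|\sym H|$ are at most $|H|^2$. By \eqref{eq:metric},
\[
b_Q(y)(\Id+H)a(x)^{-1}=\Id+H+h^2\big(\tilde P_Q(y)-P(x)\big)+O(h^3+h^2|H|).
\]
As $h^2|H|\le h^4+|H|^2$, we obtain for all $|x|\le1$, $|y|\le10$ and all $H$
\begin{equation}\label{eq:lin}
\dist\big(b_Q(y)(\Id+H)a(x)^{-1},SO(n)\big)
=\big|\sym H+h^2\big(\tilde P_Q(y)-P(x)\big)\big|+O(h^3+|H|^2).
\end{equation}

The last ingredient is the rigidity estimate for the Euclidean ball.

\begin{theorem}[\cite{FJM}, Thm.~3.1]\label{th:fjm}
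For every $v\in W^{1,2}(B;\R^n)$ there is $R\in SO(n)$ such that
$\|Dv-R\|\le C(n)\,\|\dist(Dv,SO(n))\|$.
\end{theorem}

\section{A single chart for maps of small energy}\label{se:chart}

\begin{proposition}\label{pr:chart}
For every $u\in W^{1,2}(B_h(p);\tM)$ there are a frame $Q$, a measurable set $N\subset B$ and a map
$v\in W^{1,2}(B;\R^n)$ with $|v|\le10$ such that \eqref{eq:coord} holds a.e.\ in $B\setminus N$ and
\[
\mu(N)\le2^n\|e_u\|^2,\qquad \|Dv-\Id\|\le C(\|e_u\|+h^2).
\]
\end{proposition}

\begin{proof}
Write $e=e_u$ and $U=u\circ\varphi$. The operator norm of $du\circ\varphi$ is at most $1+e$, so that
of $dU$ is at most $2h(1+e)$.

\emph{Step 1: Choice of the centre.} For $x,z\in B$ let $\ell(x,z)=\int_0^1e((1-t)x+tz)\,dt$. By
Jensen's inequality
\begin{equation}\label{eq:segment}
\fint_B\fint_B\ell^2\,dx\,dz\le\int_0^1\fint_B\fint_Be^2((1-t)x+tz)\,dx\,dz\,dt\le2^n\|e\|^2 .
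\end{equation}
In the last step we changed variables in $x$ for $t\le\frac12$ and in $z$ for $t\ge\frac12$. For
almost every pair $(x,z)$ the Sobolev map $U$ restricts on the segment $[x,z]$ to an absolutely
continuous curve from $U(x)$ to $U(z)$, whose derivative is given by $dU$. This curve lies in the
closed set $\tM$. Estimating its length gives
\begin{equation}\label{eq:length}
d_{\tilde g}(U(x),U(z))\le4h\,(1+\ell(x,z)).
\end{equation}
By Fubini's theorem we can fix $z$ such that \eqref{eq:length} holds for a.e.\ $x$ and
$\|\ell(\cdot,z)\|^2\le2^n\|e\|^2$. Put $q=U(z)$ and $N=\{x:d_{\tilde g}(U(x),q)>8h\}$. Then
$\ell(\cdot,z)>1$ a.e.\ on $N$, and hence $\mu(N)\le2^n\|e\|^2$.

\emph{Step 2: Cutting off the chart.} Fix a smooth radial function $\chi:\R^n\to[0,1]$ which equals
$1$ for $|y|\le9$ and has compact support in $\{|y|<10\}$. Take any frame $Q$ at $q$. Define a smooth
map $\Phi:\tM\to\R^n$ by $\Phi(\psi_Q(y))=\chi(y)y$ for $|y|<10$ and by $\Phi=0$ elsewhere. Then
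$|d\Phi|\le C/h$, so $v=\Phi\circ U$ belongs to $W^{1,2}(B;\R^n)$ and satisfies
\[
|v|\le10,\qquad |Dv|\le C(1+e).
\]
On $B_{9h}(q)$ we have $\Phi=\psi_Q^{-1}$. The chain rule therefore gives \eqref{eq:coord} a.e.\ in
$B\setminus N$. By \eqref{eq:metric} it follows that $\dist(Dv,SO(n))\le e+Ch^2|Dv|$ there. On $N$
we use only the bound for $|Dv|$. Altogether
\[
\dist(Dv,SO(n))\le C(e+h^2+1_N)\qquad\text{a.e.\ in }B .
\]
Theorem~\ref{th:fjm} and Step~1 now give $R\in SO(n)$ with $\|Dv-R\|\le C(\|e\|+h^2)$. Since $\chi$
is radial, replacing $Q$ by $QR$ replaces $v$ by $R^{-1}v$, and this achieves $R=\Id$.
\end{proof}

\section{Residual stress and the energy bounds}\label{se:bounds}

We first solve the linear problem \eqref{eq:I}.

\begin{lemma}\label{le:stress}
For every frame $Q$ there is a polynomial vector field $f_Q$ of degree at most $3$, with uniformly
bounded coefficients, such that $\sigma_Q=P-\tilde P_Q-\sym Df_Q$ has the following properties.
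\begin{enumerate}[(i)]
\item $\sigma_Q$ is orthogonal to $D\phi$ for all $\phi\in W^{1,2}(B;\R^n)$, and to all affine
matrix fields.
\item $\|\sigma_Q\|^2=\langle\sigma_Q,P-\tilde P_Q\rangle=\mathcal I_{\mathcal R(p)-\tR^Q}$.
\item $\sup_B|\sigma_Q|\le C\|\sigma_Q\|\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the finite-dimensional space of odd polynomial vector fields of degree at most
$3$. Choose $f_Q\in\mathcal P$, by a fixed linear map applied to $P-\tilde P_Q$, such that
$\sym Df_Q$ is the orthogonal projection of $P-\tilde P_Q$ onto
$\{\sym D\phi:\phi\in\mathcal P\}$. Then $\sigma=\sigma_Q$ is an even polynomial of degree at most
$2$ with symmetric values. Equivalence of norms on such polynomials gives (iii). The expression
\[
\int_B\sigma:D\phi\,dx=\int_{\partial B}\sigma x\cdot\phi\,d\mathcal H^{n-1}
-\int_B\Div\sigma\cdot\phi\,dx
\]
vanishes for $\phi\in\mathcal P$. The choice $\phi=(1-|x|^2)\Div\sigma\in\mathcal P$ shows that
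$\Div\sigma=0$. The choice $\phi=\sigma x\in\mathcal P$ then shows that $\sigma x=0$ on
$\partial B$. So the expression vanishes for all $\phi\in W^{1,2}(B;\R^n)$. Constant matrix fields
are gradients, and linear ones are odd while $\sigma$ is even. This proves (i). By (i), $\sym Df_Q$
is also the projection of $P-\tilde P_Q$ onto the space of all symmetrized gradients, which
gives (ii).
\end{proof}

Set $m=\inf_Q\|\sigma_Q\|$, where the infimum runs over all frames.

\begin{theorem}\label{th:bounds}
For $0<h<h_0$ the following hold.
\begin{enumerate}[(i)]
\item Lower bound: every $u\in W^{1,2}(B_h(p);\tM)$ satisfies $\|e_u\|\ge h^2m-Ch^3$.
\item Upper bound: for every frame $Q$ there is $u\in W^{1,2}(B_h(p);\tM)$ with
$\|e_u\|\le h^2\|\sigma_Q\|+Ch^3$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:bounds} (i)]
We may assume $\|e_u\|<h^2m$. Take $Q$, $N$ and $v$ from Proposition~\ref{pr:chart} and write
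$H=Dv-\Id$ and $\sigma=\sigma_Q$. Since $m\le C$, we have $\mu(N)\le Ch^4$ and $\|H\|\le Ch^2$. We
estimate $\langle\sigma,G\rangle$ in two ways, where
\[
G=\sym H+h^2\big(\tilde P_Q(v)-P\big).
\]
Outside $N$ we apply \eqref{eq:coord} and \eqref{eq:lin}, and on $N$ we use $|G|\le C(1+|H|^2)$.
This gives
\[
|G|\le e_u+C\big(h^3+|H|^2+1_N\big)\qquad\text{a.e.\ in }B .
\]
The bracket has mean value $O(h^3)$. By Lemma~\ref{le:stress}~(iii),
\begin{equation}\label{eq:test1}
|\langle\sigma,G\rangle|\le\|\sigma\|\,\big(\|e_u\|+Ch^3\big).
\end{equation}

Now let $c=\fint_Bv\,dx$, so that $|c|\le10$. Poincar\'e's inequality gives
$\|v-\id-c\|\le Ch^2$, and hence $\|\tilde P_Q(v)-\tilde P_Q(\cdot+c)\|\le Ch^2$. The field $H$ is a
gradient, and $\tilde P_Q(\cdot+c)-\tilde P_Q$ is affine. By Lemma~\ref{le:stress}~(i) and (ii),
\begin{equation}\label{eq:test2}
\langle\sigma,G\rangle=h^2\langle\sigma,\tilde P_Q-P\rangle+O(h^4\|\sigma\|)
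=-h^2\|\sigma\|^2+O(h^4\|\sigma\|).
\end{equation}
Comparing \eqref{eq:test1} with \eqref{eq:test2} yields $h^2\|\sigma\|\le\|e_u\|+Ch^3$, which is
trivially true also if $\sigma=0$. Since $\|\sigma\|\ge m$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bounds} (ii)]
Let $v=\id+h^2f_Q$ and $u=\psi_Q\circ v\circ\varphi^{-1}$. Then $|v|\le2$ and
$\tilde P_Q(v)=\tilde P_Q+O(h^2)$ on $B$. Formulae \eqref{eq:coord} and \eqref{eq:lin} with
$H=h^2Df_Q$ give $e_u=h^2|\sigma_Q|+O(h^3)$.
\end{proof}

\section{Convergence of the energy}\label{se:energy}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Theorem~\ref{th:bounds} gives $\inf_u\|e_u\|=h^2m+O(h^3)$. By \eqref{eq:energy} and
Lemma~\ref{le:stress}~(ii),
\begin{equation}\label{eq:rate}
\frac1{h^4}\inf_{u\in W^{1,2}(B_h(p);\tM)}E_h(u)
=\inf_{q\in\tM}\ \min_{Q\in SO(T_p\M,T_q\tM)}\mathcal I_{\mathcal R(p)-\tR^Q}+O(h).
\end{equation}
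The minimum over $Q$ exists, and the infimum over $q$ is attained, because $\sigma_Q$ depends
continuously on $Q$ and the frames form a compact manifold.
\end{proof}

The extension to noncompact targets in \cite[Cor.~5.2]{KM} follows as well.

\begin{corollary}\label{co:noncompact}
Let $\tM$ be complete. Assume that for some $r_0>0$ the injectivity radius is everywhere at least
$r_0$ and the metrics $\exp_q^*\tilde g$, $q\in\tM$, are uniformly bounded in $C^3(B_{r_0}(0))$. Then
\eqref{eq:rate} holds.
\end{corollary}

\begin{proof}
Compactness entered the proof of \eqref{eq:rate} twice. First, it made the charts $\psi_Q$, the
bound on $\tilde P_Q$ and the expansion \eqref{eq:metric} uniform in $Q$. The hypotheses now provide
this. Second, it ensured that the curve used for \eqref{eq:length} lies in $\tM$. That curve starts
in $\tM$ and lies in the closure of $\tM$ in $\R^s$. An embedded submanifold is open in its closure,
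so the set of times at which the curve lies in $\tM$ is open. The curve has finite length and $\tM$
is complete, so there is no first time at which it lies outside $\tM$.
\end{proof}

\appendix
\section{Rigidity on the ball}

We prove Theorem~\ref{th:fjm}; constants now depend only on $n$. Steps 1 and 2 below are the
Euclidean truncation and the harmonic replacement of \cite{FJM}. That paper continues with the
identity $\Delta|Dw|^2=2|D^2w|^2$, Korn's inequality and a covering argument. We apply the
Laplacian to the squared distance from $SO(n)$ instead, which gives the optimal estimate up to the
boundary at once. Weighted bounds on second derivatives of a harmonic replacement, related to
\eqref{eq:bloch}, also appear in \cite{CDM}.

\begin{proof}[Proof of Theorem~\ref{th:fjm}]
Put $d(F)=\dist(F,SO(n))$, $\delta=\|d(Dv)\|$ and $\rho(x)=1-|x|^2$.

\emph{Step 1: We may assume that $v$ is $C$-Lipschitz.} Let $M$ be the Hardy--Littlewood maximal
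operator, applied to functions extended by zero outside $B$. For $x,z\in B$ outside a null set,
\[
|v(x)-v(z)|\le C|x-z|\,\big(M|Dv|(x)+M|Dv|(z)\big),
\]
see \cite{H}. As $|Dv|\le\sqrt n+d(Dv)$, the map $v$ is $C$-Lipschitz outside a null set and the set
$Z=\{M(d(Dv))>1\}$. The maximal theorem gives $\mu(Z)\le C\delta^2$. A $C$-Lipschitz extension $v'$
satisfies $|Dv-Dv'|\le(C+d(Dv))1_Z$ a.e. Thus $\|Dv-Dv'\|\le C\delta$, and we may replace $v$ by
$v'$.

\emph{Step 2: Harmonic replacement.} Let $w$ be harmonic in $B$ with $w=v$ on $\partial B$, and let
$\zeta=v-w$. We have $\Div\cof Dv=0$, and $|F-\cof F|\le Cd(F)$ for bounded $F$ because $\cof R=R$ on
$SO(n)$. Hence
\[
\|D\zeta\|^2=\langle Dv,D\zeta\rangle=\langle Dv-\cof Dv,D\zeta\rangle\le C\delta\|D\zeta\|,
\]
so $\|Dv-Dw\|\le C\delta$ and $\|d(Dw)\|\le C\delta$. The Poisson kernel
$K(x,\xi)=\rho(x)|x-\xi|^{-n}$ has mean value $1$ over $\xi\in\partial B$ and satisfies
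$|D_x^2K|\le C|x-\xi|^{-n-1}$. Therefore
\begin{equation}\label{eq:bloch}
|D^2w(x)|=\Big|\fint_{\partial B}D_x^2K(x,\xi)\,(v(\xi)-v(x))\,d\xi\Big|
\le C\fint_{\partial B}|x-\xi|^{-n}d\xi=\frac C{\rho(x)} .
\end{equation}

\emph{Step 3: A weighted bound for $D^2w$.} Fix $W\in C_c^\infty(\R^{n\times n})$ with
$0\le W\le d^2$ and $W=d^2$ near $SO(n)$. By \eqref{eq:taylor},
$D^2W(R)[X,X]=2|\sym R^TX|^2$ for $R\in SO(n)$. At a given point of $B$ let $R$ be a rotation closest
to $Dw$, and set $T_{ijk}=(R^T\partial_j\partial_kw)_i$ and $S_{ijk}=\frac12(T_{ijk}+T_{jik})$. Since
$T$ is symmetric in $j,k$, we have Christoffel's identity $T_{ijk}=S_{ijk}+S_{ikj}-S_{jki}$, and so
$|D^2w|\le3|S|$. As $Dw$ is harmonic and $D^2W$ is Lipschitz,
\begin{align*}
\Delta\big(W(Dw)\big)&=\sum_kD^2W(Dw)[\partial_kDw,\partial_kDw]\\
&\ge2|S|^2-C\,d(Dw)\,|D^2w|^2\ \ge\ \tfrac19|D^2w|^2-C\,d(Dw)^2|D^2w|^2 .
\end{align*}
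Multiply by $(r^2-|x|^2)^2$ with $r<1$, integrate over $\{|x|<r\}$, and integrate by parts twice on
the left. There are no boundary terms. Using \eqref{eq:bloch} in the last term and letting $r\to1$,
we get
\[
\|\rho\,D^2w\|^2\le C\|d(Dw)\|^2\le C\delta^2 .
\]

\emph{Step 4: Conclusion.} Let $V=Dw-Dw(0)$. This is a sum of homogeneous harmonic polynomials of
degrees $j\ge1$, which are orthogonal on every sphere about $0$. For the term $V_j$ of degree $j$
we have $\fint_B|x|^2|V_j|^2=\frac{n+2j}{n+2j+2}\|V_j\|^2$. Hence
$\fint_B|x|^2|V|^2\ge\frac{n+2}{n+4}\|V\|^2$. The integration by parts of Step~3, applied to
$\Delta|V|^2=2|D^2w|^2$, gives
\[
2\|\rho\,D^2w\|^2=\fint_B\big((4n+8)|x|^2-4n\big)|V|^2dx\ge\frac{16}{n+4}\|V\|^2 .
\]
Thus $\|Dv-Dw(0)\|\le C\delta$. This implies $d(Dw(0))\le C\delta$, and a rotation closest to
$Dw(0)$ has the required property.
\end{proof}

\end{document}
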